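\documentclass[12pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\R{\mathbb R}
\newcommand\Var{\operatorname{Var}}
\newcommand\head[1]{\bigskip\begin{center}\bfseries #1\end{center}}

\title{On Poisson summation formulas with weights $\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that every symmetric dense subset of $\R^d$ contains the nodes of a summation formula $\sum \varepsilon_\lambda f(\lambda)=\sum\varepsilon_\lambda \widehat f(\lambda)$ with weights $\varepsilon_\lambda=\pm1$. On the line there are $O(R^2)$ nodes up to $R$, and this order is sharp. We also obtain Euler products over generalized primes, with coefficients $\pm1$, which satisfy Riemann's functional equation and differ from $\zeta$.
\end{abstract}

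Let $\Lambda\subset\R^d$ be a locally finite set, and let
\begin{equation}\label{mu}
\mu=\sum_{\lambda\in\Lambda}a_\lambda\delta_\lambda ,\qquad a_\lambda\ne0 .
\end{equation}
We write $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. The measure $\mu$ is called a Fourier quasicrystal if $\widehat\mu$ is again of the form \eqref{mu} and both $|\mu|$ and $|\widehat\mu|$ have polynomial growth. The model is the Dirac comb $\sum_{n\in\mathbb Z}\delta_n$. By the Poisson formula it is self-dual, that is, equal to its Fourier transform.

It is an old problem to decide which properties of the masses force $\mu$ to be built from Dirac combs. C\'ordoba \cite{Cor} showed that a uniformly discrete $\Lambda$ is a lattice if all $a_\lambda=1$ and the masses of $\widehat\mu$ are positive. For masses of arbitrary sign the basic result is due to Meyer.

\begin{theorem}{\cite{M70}, see also \cite{KL}.}
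Suppose that $\Lambda\subset\R$ has a bounded number of points in each unit interval, that the $a_\lambda$ take finitely many values, and that $\widehat\mu$ is a measure with $|\widehat\mu|([-R,R])=O(R)$. Then $\Lambda$ differs by a finite set from a finite union of arithmetic progressions.
\end{theorem}

Many non-periodic summation formulas are now known. Those of Guinand \cite{G}, Lev and Olevskii \cite{LO}, Meyer \cite{M16}, Radchenko and Viazovska \cite{RV}, and Kulikov, Nazarov and Sodin \cite{KNS} allow a great variety of nodes, but the weights cannot be prescribed. Kurasov and Sarnak \cite{KS} found non-periodic Fourier quasicrystals with all $a_\lambda=1$. These were classified on the line in \cite{OU} and constructed in all dimensions in \cite{AKKV}; see \cite{T} for a recent related example. There the restriction on the masses concerns $\mu$ only.

This leaves the question of whether the growth assumptions in Theorem 1 can be dropped when the masses of $\widehat\mu$ also take finitely many values. We have not seen it stated as a conjecture, but to our knowledge it has been open even if the masses on both sides are merely required to be integers. We show that the answer is negative, and that this condition imposes no arithmetic structure on the nodes.

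We call \eqref{mu} a \emph{unit measure} if all $a_\lambda=\pm1$. For $d=1$ put $N_\mu(R)=|\mu|((0,R])$.

\begin{theorem}
Let $D=-D$ be a dense subset of $\R^d$, let $R_0\ge2$, and let $\mu_0$ be an even unit measure with finite support in $\{|x|<R_0\}$.

1. There is a self-dual unit measure $\mu$ of polynomial growth which equals $\mu_0$ on $\{|x|<R_0\}$ and has all its other atoms in $D$.

2. For $d=1$ there are continuum many such measures with
\[ \limsup_{R\to\infty}N_\mu(R)/R^2\le C_0, \]
where $C_0$ is an absolute constant.

3. There is a dense set $D=-D$ in $\R$ such that every non-zero self-dual measure \eqref{mu} with integer masses and $\Lambda\subset D\cup\{0\}$ satisfies
\[ \limsup_{R\to\infty}N_\mu(R)/R^2\ge 1/40 . \]
\end{theorem}

For instance, the nodes can all be dyadic rationals. On the line the positive nodes can also be algebraically independent, and then $\Lambda$ meets any arithmetic progression in at most five points. Part 3 shows that the order $R^2$ in part 2 cannot be lowered. We do not know whether there are non-periodic examples of smaller growth on special sets $D$.

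Self-dual measures on the line correspond to general Dirichlet series satisfying Riemann's functional equation \cite{KM}. By Hamburger's theorem \cite{H}, the only ordinary Dirichlet series of finite order with this equation and finitely many poles are the multiples of $\zeta$. Hilberdink and Lapidus \cite{HL} raised the corresponding question for Euler products over Beurling generalized primes. Once a sign is allowed at each prime, uniqueness fails.

\begin{theorem}
For every $X>2$ there are a locally finite, multiplicatively independent set $\mathcal P\subset\mathbb Q\cap[2,\infty)$ and signs $\chi(p)=\pm1$ such that the product
\[ Z(s)=\prod_{p\in\mathcal P}\frac1{1-\chi(p)p^{-s}} \]
converges absolutely in a halfplane, $Z(s)-1/(s-1)$ extends to an entire function of finite order, and
\[ \pi^{-s/2}\,\Gamma\Bigl(\frac s2\Bigr)Z(s)=\pi^{-(1-s)/2}\,\Gamma\Bigl(\frac{1-s}2\Bigr)Z(1-s). \]
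The factors with $p<X$ are exactly those of $\zeta$, but $Z\ne\zeta$.
\end{theorem}

\head{Self-dual completion}

If $\sigma$ is a real even finite measure, then $\widehat\sigma$ is a real even bounded function, and $\sigma+\widehat\sigma$ is a self-dual measure. We shall build compactly supported measures $\sigma_j$ such that $\sigma_j+\widehat\sigma_j$ is a unit measure on larger and larger balls. At each step the density $\widehat\sigma_j$ on the next shell is traded for unit masses.

Replacing a density by unimodular masses one interval at a time, with the error passed on to the next interval, is a device used for Helson zeta functions in \cite[8.1]{S} and \cite[Lemma 1]{BR}. There the error only has to be small. Here it has to be removed exactly, without disturbing the atoms already placed. The next lemma, a quantitative form of an argument from \cite{AB}, does this at an exponential cost.

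\begin{lemma}
There is an absolute constant $A>0$ with the following property. Let $R\ge1$, let $\Omega=\{x\in\R^d:|x|<R\}$, and let $h\in L^2(\Omega)$ be real and even. Then there is a real even $k\in L^2(\R^d)$, vanishing off $\Omega$, such that
\[ k+\widehat k=h\ \text{ on }\Omega,\qquad \|k\|_2\le e^{AR^2}\|h\|_2 . \]
\end{lemma}

\begin{proof}
Nazarov's inequality \cite{N} states that
\[ \|f\|_2^2\le Ce^{C|E||F|}\Bigl(\int_{\R\setminus E}|f|^2+\int_{\R\setminus F}|\widehat f|^2\Bigr) \]
for $f\in L^2(\R)$ and sets $E,F$ of finite measure, with $C$ absolute. Apply it in the first variable with $E=F=[-R,R]$, and use Plancherel's theorem in the other variables. For $k\in L^2(\Omega)$ we get
\[ \int_{\R^d\setminus\Omega}|\widehat k|^2\ge\delta\|k\|_2^2,\qquad \delta=C^{-1}e^{-4CR^2}. \]
Hence the operator $Uk=\widehat k|_\Omega$ on $L^2(\Omega)$ has norm at most $1-\delta/2$. It preserves real even functions. Take $k=\sum_{i\ge0}(-U)^ih$, which has norm at most $2\|h\|_2/\delta$.
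\end{proof}

\head{Moments}

To afford the factor $e^{AR^2}$ we need the Fourier transform of the error to be exponentially small at low frequencies. We arrange this by matching moments, with the help of a classical theorem of Markov (see \cite{KN}). We include its short proof.

\begin{lemma}
Let $f\colon[a,b]\to[-1,1]$ be measurable and let $n\ge1$. There is a step function $s$ with values $\pm1$ and at most $n$ jumps such that $s-f$ is orthogonal on $[a,b]$ to all polynomials of degree less than $n$.
\end{lemma}

\begin{proof}
The vectors $(\int s,\int xs,\dots,\int x^ns)$, where $s$ runs over real functions with $|s|\le1$, form a compact convex set in $\R^{n+1}$. Start from the vector of $f$ and increase its last coordinate as far as possible within this set. We reach a boundary point, given by some $s$. A supporting hyperplane at this point gives a non-zero polynomial $P$ of degree at most $n$ with $\int sP=\int|P|$. Thus $s=\operatorname{sign}P$ almost everywhere.
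\end{proof}

We shall use the following consequence of Taylor's formula and of $n!\ge(n/e)^n$:
\begin{equation}\label{taylor}
\Bigl|e^{iy}-\sum_{l<n}\frac{(iy)^l}{l!}\Bigr|\le e^{-n}\qquad\text{for } y\in\R,\ |y|\le2\pi R^2,\ n\ge50R^2 .
\end{equation}

\begin{lemma}
Let $D$ be dense in $\R$, let $R\ge1$, and let $n\ge50R^2$ be an integer. Let $g$ be a real continuous function of bounded variation on $[R,2R]$ with $|g(R)|\le1/2$. Then there is an integer-valued step function $u$ on $[R,2R]$ such that

(i) $u(R)=0$, $|u(2R)-g(2R)|\le1/2$, and $|u-g|\le3$;

(ii) $u$ has at most $\Var g+2n+4$ jumps, each equal to $\pm1$ and located in $D\cap(R,2R)$;

(iii) $\bigl|\int_R^{2R}(u-g)e^{-2\pi ix\xi}dx\bigr|\le3Re^{-n}$ for $|\xi|\le2R$.
\end{lemma}

\begin{proof}
Define $u_1$ from left to right. It starts at $0$, stays constant until $|g-u_1|$ reaches $1$, and is then reset to the value of $g$, which is an integer. Thus $|g-u_1|\le1$. The function $g$ changes by $1$ between consecutive resets, so $u_1$ has at most $\Var g+1$ jumps, each equal to $\pm1$.

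Apply Lemma 2 to $f=g-u_1$ and put $u_2=u_1+s$. Then $|u_2-g|\le2$, and $u_2-g$ is orthogonal to polynomials of degree less than $n$. By \eqref{taylor} with $y=-2\pi(x-3R/2)\xi$, the function $u_2$ satisfies (iii) with $2$ in place of $3$.

Redefine $u_2$ at the endpoints, giving it the value $0$ at $R$ and an integer nearest to $g(2R)$ at $2R$. The jumps at these two points have sizes at most $1$ and $2$. The total variation is now at most $\Var g+2n+4$.

Finally, split each jump into unit jumps of the same sign, and move these to distinct nearby points of $D\cap(R,2R)$. Call the result $u$. Near a jump point $x$ of $u_2$, the values of $u$ lie between two integers which are both within $2$ of $g(x)$. If the moves are small enough, then $|u-g|\le3$ and $\|u-u_2\|_1\le Re^{-n}$. This gives (i)--(iii).
\end{proof}

\head{Construction of $\mu$}

We now prove part 2 of Theorem 2. Let $d=1$, and put
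\[ R_j=2^jR_0,\qquad B=4A+50,\qquad n_j=\lceil BR_j^2\rceil . \]
We construct real even finite measures $\sigma_j$ supported on $[-R_j,R_j]$ such that $m_j=\sigma_j+\widehat\sigma_j$ has two properties:

(a) the restriction $\mu_j$ of $m_j$ to $(-R_j,R_j)$ is a unit measure with finite support;

(b) $|m_j(\{R_j\})|\le1/2$.

To begin, apply Lemma 1 to $h=-\widehat\mu_0$ on $(-R_0,R_0)$ and put $\sigma_0=\mu_0+k$. Then $m_0=\mu_0$ on this interval, and $m_0$ has no atom at $R_0$.

Suppose $\sigma_j$ is given, and write $R=R_j$. Let $u_j$ be the function provided by Lemma 3 for $n=n_j$ and
\[ g_j(x)=m_j(\{R\})+\int_R^x\widehat\sigma_j ,\qquad R\le x\le 2R. \]
Let $v_j$ be the odd function equal to $u_j-g_j$ on $(R,2R)$ and to zero on the rest of $(0,\infty)$. Its distributional derivative is an even measure, which on $(0,\infty)$ equals
\begin{equation}\label{der}
-m_j(\{R\})\,\delta_R+u_j'-\widehat\sigma_j\mathbf 1_{(R,2R)}+\bigl(g_j(2R)-u_j(2R)\bigr)\delta_{2R}.
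\end{equation}

We keep one more choice free. Let $w_j$ be any odd function which on $(0,\infty)$ is a finite, possibly empty, sum of rectangles $\pm\mathbf 1_{[c,c')}$ with $R<c<c'<2R$. We require the endpoints to be distinct from each other and from the jumps of $u_j$, and
\begin{equation}\label{thin}
\sum\sqrt{c'-c}\le e^{-n_j}.
\end{equation}

Put $e_j=v_j'+w_j'$. By \eqref{der}, the restriction of $m_j+e_j$ to $(-2R,2R)$ is a unit measure extending $\mu_j$. Its new positive atoms are the jumps of $u_j$ and $w_j$. By (iii) and \eqref{thin},
\[ |\widehat e_j(\xi)|=2\pi|\xi|\,|\widehat v_j(\xi)+\widehat w_j(\xi)|\le32\pi R^2e^{-n_j},\qquad|\xi|\le2R . \]
Lemma 1 gives a real even $k_j$, vanishing off $(-2R,2R)$, such that $k_j+\widehat k_j=-\widehat e_j$ on this interval and
\begin{equation}\label{k}
\|k_j\|_2\le64\pi R^{5/2}e^{4AR^2-n_j}\le1/R .
\end{equation}
Set $\sigma_{j+1}=\sigma_j+e_j+k_j$. Then $m_{j+1}=m_j+e_j$ on $(-2R,2R)$, which gives (a). Property (b) follows from \eqref{der} and (i). This completes the induction. Let $\mu$ be the unit measure which equals $\mu_j$ on $(-R_j,R_j)$ for every $j$.

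Next we count the jumps. We have
\begin{equation}\label{sum}
\sigma_j=\sigma_0+V_j'+W_j'+K_j ,
\end{equation}
where $V_j$, $W_j$, $K_j$ are the sums of $v_i$, $w_i$, $k_i$ over $i<j$. Let $T_j$ be the total variation of the measure $V_j'$. The functions $u_0,\dots,u_{j-1}$ have at most $T_j/2$ jumps in all.

\begin{lemma}
For any choice of the $w_j$ we have $\limsup T_j/R_j^2\le242+2B$.
\end{lemma}

\begin{proof}
Write $R=R_j$ and $\eta=1/(4R)$. The functions $v_i$ live on disjoint sets, so $|V_j|\le3$ and
\[ \|V_j(\cdot+\eta)-V_j\|_2^2\le6\,\|V_j(\cdot+\eta)-V_j\|_1\le6\eta T_j . \]
For $R\le\xi\le2R$ we have $|e^{2\pi i\xi\eta}-1|^2\ge2$. By Plancherel's theorem $\int_R^{2R}|\widehat V_j|^2\le3\eta T_j$, and so
\[ \int_R^{2R}|\widehat{V_j'}|\le4\pi R\,\sqrt{3R\eta T_j}\le11R\sqrt{T_j}. \]
A rectangle and its mirror image contribute at most
\[ 2\min\bigl(2,\,2\pi|\xi|(c'-c)\bigr)\le8\sqrt{|\xi|(c'-c)} \]
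to $|\widehat{W_j'}(\xi)|$. Hence $|\widehat{W_j'}(\xi)|\le8\sqrt{|\xi|}$ by \eqref{thin}. Also $\|\widehat K_j\|_2\le1$ by \eqref{k}, and $\widehat\sigma_0$ is bounded. Now \eqref{sum} gives
\[ \Var g_j=\int_R^{2R}|\widehat\sigma_j|\le11R\sqrt{T_j}+O(R^{3/2}). \]
On the other hand, \eqref{der} and (ii) give
\[ T_{j+1}\le T_j+4\Var g_j+4n_j+10 . \]
The numbers $t_j=T_j/R_j^2$ therefore satisfy
\[ 4t_{j+1}\le t_j+44\sqrt{t_j}+4B+o(1)\le2t_j+484+4B+o(1), \]
and the lemma follows.
\end{proof}

In \eqref{sum} the functions $V_j$ converge pointwise and boundedly, the $W_j$ converge in $L^1$, and the $K_j$ converge in $L^2$. Hence $\sigma_j$ tends to an even tempered distribution $\sigma$, and $m_j$ tends to the self-dual distribution $\sigma+\widehat\sigma$. This distribution agrees with $\mu$ on compactly supported test functions. Consequently,
\begin{equation}\label{sd}
\widehat\mu=\mu\quad\text{whenever $\mu$ has polynomial growth.}
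\end{equation}

At each step take either no rectangle or a single rectangle with endpoints in $D$. This gives continuum many distinct measures $\mu$. For $R_{j-1}\le R<R_j$ each of them satisfies
\[ N_\mu(R)\le N_\mu(R_0)+T_j/2+2j\le(2t_j+o(1))R^2 . \]
By Lemma 4 and \eqref{sd}, part 2 of Theorem 2 holds with $C_0=484+4B$.

\head{Euler product}

For Theorem 3 we use the rectangles to make $\mu$ multiplicative. Increasing $X$, we may assume that it is irrational. Put $R_0=X$ and $\mu_0=\sum_{|l|<X}\delta_l$, the sum being over integers.

By the prime number theorem, quotients of two ordinary primes remain dense in $(0,\infty)$ after any finite set of primes is discarded. So we can choose a symmetric dense set $D$ whose positive elements are quotients of two ordinary primes greater than $X$, with no prime used twice. These elements and the primes below $X$ are together multiplicatively independent.

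We construct increasing finite sets $\mathcal P_j\subset[2,R_j)$ with signs $\chi(p)$. The signs are extended multiplicatively to the set $\mathcal N_j$ of products of elements of $\mathcal P_j$, including the empty product. We maintain the identity
\begin{equation}\label{mult}
\mu_j=\sum_{l\in\mathcal N_j}\chi(l)\delta_l\qquad\text{on }(0,R_j).
\end{equation}
It holds for $j=0$ if $\mathcal P_0$ consists of the primes below $X$, with $\chi=1$.

At step $j$ consider the finitely many $c\in\mathcal N_j\cap[R_j,2R_j)$. None equals $R_j$, which is irrational. Each is a product of at least two generators, so by independence none lies in $D$. For each such $c$ include in $w_j$ a rectangle $\chi(c)\mathbf 1_{[c,c')}$ with $c'\in D$, subject to the conditions of the previous section. This creates the required atom $\chi(c)\delta_c$.

Form $\mathcal P_{j+1}$ by adding to $\mathcal P_j$ the points $c'$ and the jump points of $u_j$, with their masses as signs. The product of a new generator with any generator exceeds $2R_j$. Hence \eqref{mult} holds for $j+1$. Put $\mathcal P=\bigcup\mathcal P_j$ and $\mathcal N=\bigcup\mathcal N_j$.

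Let $\mathcal E$ consist of $\mathcal P_0$ and the jump points of all the $u_j$. By Lemma 4, the series $\sum_{p\in\mathcal E}p^{-a}$ converges for $a>2$. Since $\mathcal E\subset[2,\infty)$, we can fix $a$ so large that its sum is at most $1/6$. Put $S_j=\sum_{p\in\mathcal P_j}p^{-a}$. The points $c$ used in steps $0,\dots,j$ are distinct products of two or more elements of $\mathcal P_j$, and $c'>c$. Therefore
\[ S_0\le\frac16,\qquad S_{j+1}\le\frac16+\sum_{i\ge2}S_j^{\,i}, \]
and by induction $S_j\le1/4$ for all $j$. It follows that $\sum_{l\in\mathcal N}l^{-a}\le4/3$. Thus $\mu$ has polynomial growth, and it is self-dual by \eqref{sd}. Moreover, the product for $Z(s)$ converges absolutely for $\Re s\ge a$ and equals $\sum_{l\in\mathcal N}\chi(l)l^{-s}$.

Put $\psi(t)=\sum_{l\in\mathcal N}\chi(l)e^{-\pi l^2t}$. Testing $\widehat\mu=\mu$ on Gaussians gives $1+2\psi(1/t)=\sqrt t\,(1+2\psi(t))$. Splitting the Mellin integral at $t=1$, as Riemann did, we find
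\[ \pi^{-s/2}\,\Gamma\Bigl(\frac s2\Bigr)Z(s)=\frac1{s(s-1)}+\int_1^\infty\bigl(t^{s/2}+t^{(1-s)/2}\bigr)\psi(t)\frac{dt}t . \]
Since $\psi(t)=O(e^{-\pi t})$ for $t\ge1$, this yields the continuation, the finite order and the functional equation. Finally, the interval $(X,2X)$ contains a power of $2$, so $\mathcal P_1$ contains a point $c'$, which is not an integer. The uniqueness theorem for general Dirichlet series gives $Z\ne\zeta$. Theorem 3 is proved.

\head{Theta function}

Part 3 of Theorem 2 rests on the fact that a sparse self-dual measure is determined by its atoms near the origin. Related results for regularly distributed nodes can be found in \cite{KM,KNS}. We need a version in which the nodes may cluster, and we obtain it using Leont'ev's interpolating function \cite{L}.

\begin{lemma}
There is an absolute constant $R_*$ with the following property. If a self-dual measure \eqref{mu} on $\R$ has integer masses, has no atoms in $(-R_*,R_*)$, and satisfies $N_\mu(R)\le R^2/20$ for all $R>0$, then $\mu=0$.
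\end{lemma}

\begin{proof}
Suppose $\mu\ne0$. Being self-dual, $\mu$ is even. Let $\lambda_1<\lambda_2<\dots$ be its positive atoms, with masses $a_1,a_2,\dots$, and put $\nu_i=\pi\lambda_i^2$. The function
\[ \theta(\tau)=\sum_ia_ie^{-\nu_i\tau},\qquad\Re\tau>0, \]
satisfies $\theta(\tau)=\tau^{-1/2}\theta(1/\tau)$. Let $M>0$ be the maximum of $|\theta|$ on the disc $\Delta=\{|\tau-1/2|\le1/10\}$.

Let $F(z)=\sum b_lz^l$ be entire with $|F(z)|\le Ke^{|z|/20}$. Cauchy's estimates give $|b_l|\le K(e/(20l))^l$ and $|\theta^{(l)}(1/2)|\le10^l\,l!\,M$. Hence
\begin{equation}\label{fun}
\Bigl|\sum_ia_ie^{-\nu_i/2}F(\nu_i)\Bigr|=\Bigl|\sum_l(-1)^lb_l\,\theta^{(l)}(1/2)\Bigr|\le C_1KM
\end{equation}
with $C_1$ absolute. The interchange of sums is justified by the bound $\sum|b_l|r^l\le2Ke^{r/10}$.

The hypothesis on $N_\mu$ gives $\nu_i\ge20\pi i$. By comparison with the product for $\sinh$, the function $\Pi(z)=\prod(1-z^2/\nu_i^2)$ satisfies
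\begin{equation}\label{Pi}
|\Pi(z)|\le\prod_i(1+|z|^2/\nu_i^2)\le e^{|z|/20}.
\end{equation}
Fix a complex $y$ with $\Pi(y)\ne0$, and take $F(z)=(\Pi(y)-\Pi(z))/(y-z)$. We may use $K=|\Pi(y)|+2$. This is clear for $|z-y|\ge1$, and follows from the maximum principle for $|z-y|<1$. Then \eqref{fun} becomes
\begin{equation}\label{H}
|H(y)|\le C_1M\Bigl(1+\frac2{|\Pi(y)|}\Bigr),\qquad H(y):=\sum_i\frac{a_ie^{-\nu_i/2}}{y-\nu_i}.
\end{equation}

Let $\gamma$ be the positively oriented boundary of the region $|y|>\nu_1/2$, $|\arg y|<\pi/4$. On its two rays $y^2$ is purely imaginary, so $|\Pi(y)|\ge1$. On its arc $|\Pi(y)|\ge e^{-|y|/10}$, by \eqref{Pi} and the inequality $1-x\ge(1+x)^{-2}$ for $0\le x\le1/4$. Thus \eqref{H} gives $|H(y)|\le3C_1Me^{|y|/10}$ on $\gamma$.

For $\tau\in\Delta$ the number $w=1/\tau-1/2$ satisfies $|w-19/12|\le5/12$, whence $\Re(wy)\ge0.7|y|$ for $|\arg y|\le\pi/4$. The points $\nu_i$ are at distance at least $\nu_1/2$ from $\gamma$, so Cauchy's formula may be applied term by term. We obtain
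\[ |\theta(1/\tau)|=\frac1{2\pi}\Bigl|\int_\gamma e^{-wy}H(y)\,dy\Bigr|\le C_1M\int_\gamma e^{-0.6|y|}\,|dy| . \]
Since $\nu_1\ge\pi R_*^2$, the right side is at most $M/4$ if $R_*$ is large enough. On $\Delta$ we have $|\tau|^{-1/2}\le2$, so the functional equation gives $M\le M/2$, a contradiction.
\end{proof}

For an integer $q\ge R_*$ let $\mathcal C_q$ be the class of self-dual measures \eqref{mu} with integer masses such that $N_\mu(R)\le R^2/40$ for all $R\ge q$. Lemma 5, applied to a difference, shows that a member of $\mathcal C_q$ is determined by its restriction to $[0,q)$.

Enumerate the open subintervals of $(0,\infty)$ with rational endpoints as $I_1,I_2,\dots$, and choose points $x_i\in I_i$ successively. For each $q$, only countably many members of $\mathcal C_q$ have all their atoms in $(0,q)$ among $x_1,\dots,x_{i-1}$. Choose $x_i$ outside the supports of all these measures, for all $q$. Put $D=\{\pm x_i:i\ge1\}$.

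Suppose that $\mu$ is self-dual, has integer masses, has its atoms in $D\cup\{0\}$, and satisfies $\limsup N_\mu(R)/R^2<1/40$. Then $\mu\in\mathcal C_q$ for some $q$, and its atoms in $(0,q)$ lie among $x_1,\dots,x_l$ for some $l$. By construction, no $x_i$ with $i>l$ is an atom of $\mu$. So $\mu$ has finite support. Then $\widehat\mu$ is a continuous function, which forces $\mu=0$. This proves part 3 of Theorem 2.

\head{Several variables}

It remains to prove part 1. Only polynomial growth is required, so faster growing radii can take the place of Lemma 4. In this section $C$ and $B$ denote constants depending only on $d$, and $\|\cdot\|$ is the total variation of a measure.

Put $R_{j+1}=R_j^2$. As before, we construct real even finite measures $\sigma_j$ supported on $\{|x|\le R_j\}$ such that $m_j=\sigma_j+\widehat\sigma_j$ is a finitely supported unit measure on $\{|x|<R_j\}$. The measure $\sigma_0=\mu_0+k$ is given by Lemma 1.

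Given $\sigma_j$, write
\[ R=R_{j+1},\qquad b_j=2+\|\sigma_j\|,\qquad n=\lceil B(R^2+\log b_j)\rceil,\qquad B\ge50 . \]
Let $G$ be the restriction of $m_j$ to the shell $R_j\le|x|<R$. It is even, and $\|G\|\le CR^db_j$. Apply Carath\'eodory's theorem to the moment vectors of the positive and negative parts of $G/2$. This replaces $G/2$ by at most $2(n^d+1)$ atoms in the closed shell, with the same moments of degree less than $n$ and no greater total variation.

Consider one of these atoms, $a\delta_{r\omega}$, with $|\omega|=1$ and $r<R$. Apply Lemma 2 on $[r,R]$ to the constant $a-\lfloor a\rfloor$. The derivative of $(\lfloor a\rfloor+s-a)\mathbf 1_{(r,R)}$ annihilates polynomials of degree less than $n$, and so does its image under the map $t\mapsto t\omega$. Adding this image turns $a\delta_{r\omega}$ into integer atoms of total variation at most $|a|+2n+2$, together with an atom of size at most $2$ at $R\omega$.

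Do this for every atom with $r<R$, leaving those on the sphere $|x|=R$ as they are. Add to the resulting measure its reflection in the origin, and subtract $G$. We obtain a real even measure which annihilates polynomials of degree less than $n$. Its total variation is at most
\[ L_j=C(R^db_j+n^{d+1}), \]
so by \eqref{taylor} its Fourier transform is at most $L_je^{-n}$ in modulus for $|\xi|\le R$. Split the integer atoms into unit atoms, of which there are at most $L_j$, and move them symmetrically to distinct points of $D$ in the open shell. If the moves are small enough, the resulting measure $e_j$ satisfies $|\widehat e_j(\xi)|\le2L_je^{-n}$ for $|\xi|\le R$.

Lemma 1 gives $k_j$ with $k_j+\widehat k_j=-\widehat e_j$ on $\{|x|<R\}$ and
\[ \|k_j\|_1\le CR^de^{AR^2}L_je^{-n}\le1/R, \]
provided $B$ is large enough. Put $\sigma_{j+1}=\sigma_j+e_j+k_j$. On $\{|x|<R\}$ we have $m_{j+1}=m_j+e_j$, which is a unit measure extending the previous one by atoms in $D$.

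With $B$ now fixed, we have $n^{d+1}\le C(R^{2d+2}+b_j)$. Hence both $L_j$ and $b_{j+1}$ are at most $C(R_{j+1}^db_j+R_{j+1}^{2d+2})$. The numbers $y_j=b_j/R_j^{2d+2}$ thus satisfy $y_{j+1}\le C(y_jR_j^{-2}+1)$, so they are bounded. Therefore
\[ L_j=O(R_{j+1}^{2d+2})=O(R_j^{4d+4}). \]
It follows that the limiting unit measure $\mu$ has $O(r^{4d+4})$ atoms in $\{|x|\le r\}$. Since $e_j$ is supported in $\{|x|\ge R_j\}$ and $\|e_j\|\le L_j$, the series $\sum e_j$ converges in the space of tempered distributions. The series $\sum k_j$ converges in $L^1$. So the self-dual measures $m_j$ converge as tempered distributions, and their limit is $\mu$. This completes the proof of Theorem 2.

\begin{thebibliography}{99}

\bibitem{Cor} A. C\'ordoba, La formule sommatoire de Poisson, C. R. Acad. Sci. Paris S\'er. I \textbf{306}(1988), 373--376.

\bibitem{M70} Y. Meyer, Nombres de Pisot, nombres de Salem et analyse harmonique, Lecture Notes in Math. \textbf{117}, Springer, 1970.

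\bibitem{KL} M. N. Kolountzakis and J. C. Lagarias, Structure of tilings of the line by a function, Duke Math. J. \textbf{82}(1996), 653--678.

\bibitem{G} A. P. Guinand, Concordance and the harmonic analysis of sequences, Acta Math. \textbf{101}(1959), 235--271.

\bibitem{LO} N. Lev and A. Olevskii, Quasicrystals with discrete support and spectrum, Rev. Mat. Iberoam. \textbf{32}(2016), 1341--1352.

\bibitem{M16} Y. Meyer, Measures with locally finite support and spectrum, Proc. Natl. Acad. Sci. USA \textbf{113}(2016), 3152--3158.

\bibitem{RV} D. Radchenko and M. Viazovska, Fourier interpolation on the real line, Publ. Math. IH\'ES \textbf{129}(2019), 51--81.

\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, Fourier uniqueness and non-uniqueness pairs, arXiv:2306.14013.

\bibitem{KS} P. Kurasov and P. Sarnak, Stable polynomials and crystalline measures, J. Math. Phys. \textbf{61}(2020), 083501.

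\bibitem{OU} A. Olevskii and A. Ulanovskii, Fourier quasicrystals with unit masses, C. R. Math. Acad. Sci. Paris \textbf{358}(2020), 1207--1211.

\bibitem{AKKV} L. Alon, M. Kummer, P. Kurasov and C. Vinzant, Higher dimensional Fourier quasicrystals from Lee--Yang varieties, Invent. Math. \textbf{239}(2025).

\bibitem{T} A. Tselishchev, A new example of crystalline-type measure with unit masses and an application to tiling of the real line by translates of a function, arXiv:2608.09354.

\bibitem{KM} J.-P. Kahane and S. Mandelbrojt, Sur l'\'equation fonctionnelle de Riemann et la formule sommatoire de Poisson, Ann. Sci. \'Ecole Norm. Sup. \textbf{75}(1958), 57--80.

\bibitem{H} H. Hamburger, \"Uber die Riemannsche Funktionalgleichung der $\zeta$-Funktion, Math. Z. \textbf{10}(1921), 240--254.

\bibitem{HL} T. W. Hilberdink and M. L. Lapidus, Beurling zeta functions, generalised primes, and fractal membranes, Acta Appl. Math. \textbf{94}(2006), 21--48.

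\bibitem{S} K. Seip, Universality and distribution of zeros and poles of some zeta functions, J. Anal. Math. \textbf{141}(2020), 331--381.

\bibitem{BR} I. Bochkov and R. Romanov, On zeroes and poles of Helson zeta functions, J. Funct. Anal. \textbf{282}(2022).

\bibitem{AB} W. O. Amrein and A. M. Berthier, On support properties of $L^p$-functions and their Fourier transforms, J. Funct. Anal. \textbf{24}(1977), 258--267.

\bibitem{N} F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, St. Petersburg Math. J. \textbf{5}(1994), 663--717.

\bibitem{KN} M. G. Krein and A. A. Nudelman, The Markov moment problem and extremal problems, Amer. Math. Soc., 1977.

\bibitem{L} A. F. Leont'ev, Exponential series (in Russian), Nauka, Moscow, 1976.

\end{thebibliography}
\end{document}
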